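\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{claim}[theo]{Claim}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{exam}{Example}
\numberwithin{equation}{section}

\def\bb#1{\mathbb{#1}} \def\m#1{\mathcal{#1}}
\def\del{\partial} \def\co{\colon\thinspace}
\def\id{\operatorname{id}}
\def\Ham{\operatorname{Ham}} \def\Symp{\operatorname{Symp}}
\def\Diff{\operatorname{Diff}} \def\Homeo{\operatorname{Homeo}}
\def\Imm{\operatorname{Imm}} \def\Emb{\operatorname{Emb}}

\begin{document}

\title[Hamiltonian loops and products]{Hamiltonian loops which become contractible in Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-contractible loop of Hamiltonian diffeomorphisms of a closed symplectic manifold $M$ can become contractible in the Hamiltonian group of a product $M\times N$. For a certain monotone six-manifold $M$, the loops which do so for $N=T^2$, or for $N=M$, form a group of infinite rank. Hence the injectivity criteria of Pedroza and Leclercq fail without their hypothesis on the Seidel morphism. Our loops obey a product formula in which the second factor contributes its Euler characteristic. Injectivity also fails on every higher homotopy group.
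\end{abstract}

\maketitle

\section{Introduction}

Unless otherwise stated, symplectic manifolds are closed and connected, and products carry the split form. Homotopy groups are written additively. A symplectic manifold is \emph{monotone} if $\omega=\lambda c_1$ on $\pi_2$ for some $\lambda>0$. For any two symplectic manifolds there are morphisms
\begin{align}\label{eq:product}
\pi_k\Ham(M)\times\pi_k\Ham(N)\longrightarrow\pi_k\Ham(M\times N),\qquad (\gamma,\gamma')\longmapsto\gamma\times\gamma'.
\end{align}

For $k=1$, Pedroza \cite{Pe08} and Leclercq \cite{Le} studied the injectivity of (\ref{eq:product}) by proving product formulae for Seidel's morphism \cite{Se}. Leclercq deduced that, for monotone manifolds with the same constant, $\gamma\times\gamma'=0$ forces both Seidel elements to be trivial \cite[Corollary 1.3]{Le}. In particular, (\ref{eq:product}) is injective for $N=M$ whenever the Seidel morphism of $M$ is injective \cite[Corollary 1.6]{Le}.

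Seidel's morphism can have a kernel \cite{AL}, so this leaves open whether (\ref{eq:product}) is always injective. A loop which dies in a product is hard to detect. Besides having trivial Seidel element, it is contractible among continuous self-maps of $M$, as one sees by restricting to a slice and projecting.

We show that such loops exist. Let $Y$ be a symplectic manifold of dimension $2c\geq4$. Let $Y_\varepsilon$ be its blow-up at two points, with exceptional lines of the same small area $\varepsilon$. Loops correspond to the case $c=2$ of the following statement.

\begin{theo}\label{theo:main}
To each $g\in H_1(Y;\bb Z)$ and each symplectic manifold $Z$ of positive dimension one can associate, for all small $\varepsilon$, a class
$$\gamma^g_Z\in\pi_{2c-3}\Ham(Y_\varepsilon\times Z)$$
in such a way that the following holds.
\begin{itemize}
\item[(1)] For every symplectic manifold $N$, and for $\varepsilon$ small enough (depending on $g$, $Z$ and $N$),
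$$\gamma^g_Z\times\id_N=\chi(N)\,\gamma^g_{Z\times N}\quad\text{in }\pi_{2c-3}\Ham(Y_\varepsilon\times Z\times N).$$
\item[(2)] Let $Z=T^2\times Z'$, where $Z'$ may be a point. If $0,\pm g_1,\dots,\pm g_r$ are pairwise distinct in $H_1(Y;\bb R)$, then $\gamma_Z^{g_1},\dots,\gamma_Z^{g_r}$ are linearly independent over $\bb Z$, even in $\pi_{2c-3}\Homeo(Y_\varepsilon\times Z)$.
\end{itemize}
\end{theo}

This gives a negative answer to the question above, within the monotone setting of \cite{Pe08} and \cite{Le}.

\begin{coro}\label{coro:loops}
Let $Y=T^2\times T^2$ and $M=Y_\varepsilon\times T^2$. The six-manifold $M$ is monotone. For small $\varepsilon$, the group $\pi_1\Ham(M)$ contains a free abelian subgroup $\Lambda$ of infinite rank with the following properties.
\begin{itemize}
\item[(1)] $\Lambda$ maps to zero in $\pi_1\Ham(M\times T^2)$ and in $\pi_1\Ham(M\times M)$.
\item[(2)] If $\chi(N)=0$, then $\Lambda$ maps to zero in $\pi_1\Ham(M\times N)$, provided $\varepsilon$ is below a constant depending on $N$.
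\item[(3)] If $\chi(N)\neq0$, then $\Lambda$ injects into $\pi_1\Ham(M\times N)$.
\item[(4)] Seidel's morphism is trivial on $\Lambda$.
\end{itemize}
\end{coro}

\begin{coro}\label{coro:higher}
For every $k\geq1$ there is a monotone manifold $M$ such that the kernel of $\pi_k\Ham(M)\to\pi_k\Ham(M\times T^2)$ contains an element of infinite order.
\end{coro}

\begin{exam}
Let $Y=T^4$ and fix $r\geq 2$. For small $\varepsilon$, none of the maps
$$\pi_1\Ham(Y_\varepsilon\times T^2)\to\pi_1\Ham(Y_\varepsilon\times T^4)\to\dots\to\pi_1\Ham(Y_\varepsilon\times T^{2r})$$
is injective. Thus there are monotone examples in every even dimension from six on. The second factor may also be simply connected. For instance, a smooth intersection of two quadrics in $\bb C\bb P^5$ has Euler characteristic zero, so Corollary \ref{coro:loops}(2) applies to it.
\end{exam}

\begin{rema}
Corollary \ref{coro:loops} limits what any refinement of Seidel's morphism can achieve. An invariant of Hamiltonian loops whose value on $\gamma$ is determined by the class $\gamma\times\id_{T^2}$ is trivial on all of $\Lambda$.
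\end{rema}

\begin{rema}
Our manifolds $M$ have infinite fundamental group. We do not decide whether (\ref{eq:product}) is injective when $M$ and $N$ are simply connected, nor whether a loop can die when $\dim M=4$ or when $N=S^2$.
\end{rema}

The loops are obtained by blowing up $Y\times Z$ along a knotted family of symplectic copies of $Z$. Several of the ideas involved are known. Combining symplectic embedding theorems with blow-ups goes back to McDuff \cite{Mc84}, and blow-ups are used to produce loops in \cite{Mc08,Pe22}. The knotted families come from resolving a double point, as in the work of Dax \cite{Da} and Budney--Gabai \cite{BG}. The factor $\chi(N)$ is familiar from Whitehead torsion \cite{KS} and from pseudoisotopy theory \cite{Ha}, where it is classical that a diffeomorphism can become isotopic to the identity after multiplication by a circle. The invariant which detects our loops is modelled on configuration space invariants with acyclic local systems \cite{Fu,BC,Wa}. The new points are that the knotting survives the blow-up, and that both the loops and their contractions in the product can be made Hamiltonian.

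In \S\ref{sec:basics} we define the classes $\gamma_Z^g$ and deduce Corollary \ref{coro:loops} from the theorem. The theorem is proved in \S\ref{sec:proof}, except for one claim on the non-triviality of certain bundles. That claim and Corollary \ref{coro:higher} are proved in \S\ref{sec:detection}. The construction uses Gromov's $h$--principle for symplectic embeddings, and \S\ref{sec:h} justifies the form we need.

\section{The objects involved}\label{sec:basics}

Put $q=2c-2$. Let $\bb D$ be the closed ball of dimension $q+1$, and let $\bb S=\del\bb D$, with base point $*$. Fix Darboux balls $B_1,B_2\subset Y$ with disjoint closures and centres $y_1,y_2$. Put $Y^\circ=Y\setminus\overline{B}_2$.

\subsection{The groups $\Pi(Z)$}\label{subsec:Pi}

Let $Z$ be a smooth manifold without boundary, not necessarily compact. Let $\Imm(Z)$ be the space of immersions $Z\to Y^\circ\times Z$ which agree, outside a compact set, with the \emph{standard} one $z\mapsto(y_1,z)$. Let $\Emb(Z)$ be the subspace of embeddings. We consider the abelian group
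$$\Pi(Z)=\pi_{q+1}(\Imm(Z),\Emb(Z)).$$
An element is represented by a smooth family of immersions $e_w$, $w\in\bb D$, with common compact support. They are embeddings for $w\in\bb S$, and $e_*$ is standard. There are two operations on these groups.
\begin{itemize}
\item[(a)] An open embedding $Z_0\to Z$ induces a morphism $\Pi(Z_0)\to\Pi(Z)$, by extending with the standard immersion. It depends only on the isotopy class of the embedding. Superposing two families which come from disjoint open sets gives the sum of their classes.
\item[(b)] For closed $N$, the formula $e\mapsto e\times\id_N$ defines a morphism $\Pi(Z)\to\Pi(Z\times N)$.
\end{itemize}
Let $\beta\in\Pi(\bb R)$ and let $H\subset Z$ be a closed cooriented hypersurface. We write $\beta[H]\in\Pi(Z)$ for the image of $\beta\times\id_H$ under a tubular neighbourhood $\bb R\times H\to Z$. Boundaries of domains are cooriented outwards.

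For $g\in H_1(Y;\bb Z)$ we choose, once and for all, an element $\beta_g\in\Pi(\bb R)$ as follows. Since $\dim(Y^\circ\times\bb R)=2c+1\geq5$, there is an element of $\Imm(\bb R)$ such that
\begin{itemize}
\item[$-$] it is homotopic, with compact support, to the standard immersion;
\item[$-$] it has exactly one double point, at parameters $r_0<r_1$, and the two tangent lines there are distinct;
\item[$-$] its restriction to $[r_0,r_1]$ is a loop of class $g$.
\end{itemize}
Push the strand near $r_1$ in the $2c-1=q+1$ directions normal to both tangent lines. This gives a small ball of immersions, all embedded except the central one. By general position, a boundary point of this ball is joined to the standard immersion by a path of embeddings. We obtain a family $\beta_w$, $w\in\bb D$, whose class is $\beta_g$. Its only double point occurs at $w=0$, and $(r,r',w)\mapsto(\beta_w(r),\beta_w(r'))$ is transverse to the diagonal at $(r_0,r_1,0)$.

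For $Z$ connected of positive dimension, we put
$$e^g_Z=\beta_g[\del D]\in\Pi(Z),$$
where $D\subset Z$ is an embedded closed ball of codimension zero.

\subsection{Blowing up in families}\label{subsec:blowup}

Now let $Z$ be closed and symplectic, and let $\omega$ be the form on $X=Y\times Z$. Consider germs along $y_1\times Z$ of maps $X\to Y^\circ\times Z$ which are homotopic to the inclusion. We denote by
$$\m I(Z)\supset\m E(Z)\supset\m S(Z)$$
the spaces of those which are, respectively, immersions, embeddings, and embeddings preserving $\omega$. Their homotopy groups are based at the inclusion. They are defined by smooth compact families with a common domain. Restriction $\m I(Z)\to\Imm(Z)$ has the homotopy lifting property, so
$$\Pi(Z)=\pi_{q+1}(\m I(Z),\m E(Z)).$$

Let $\widetilde Y$ be the complex blow-up of $Y$ at $y_1$ and $y_2$, performed in the Darboux charts. We regard $Y_\varepsilon$ as $\widetilde Y$ with the usual form $\omega_\varepsilon$, which equals $\omega_Y$ outside the two balls of capacity $2\varepsilon$. Put $M=\widetilde Y\times Z$.

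Let $j_s$, $s\in K$, be a compact family in $\m E(Z)$. Let $V$ be the union of two small balls about $y_1$ and $y_2$. Put $U=V\times Z$ and let $\widetilde U\subset M$ be its blow-up. Extend $j_s$ to $U$ by the inclusion on the second component. Then $j$ embeds $U\times K$ in $X\times K$. Replacing it by $\widetilde U\times K$ gives a smooth bundle $P\to K$ with fibre $M$, together with a blow-down map $P\to X\times K$.

In particular, each $e\in\Pi(Z)$ gives a bundle $P_e\to\bb S$. Taking its clutching class defines a morphism $\Pi(Z)\to\pi_{q-1}\Diff(M)$.

Suppose the family lies in $\m S(Z)$ and $\varepsilon$ is small. The form $\omega_\varepsilon-\omega_Y$ on $\widetilde U\times K$ extends by zero to $P$. Its sum with the pull-back of $\omega$ is closed, and is symplectic on every fibre. Over $\bb S$ the bundle is therefore Hamiltonian \cite[Theorem 1.1]{LM}. Since $\pi_{q-1}\Ham\to\pi_{q-1}\Symp$ is injective, it has a well-defined clutching class in $\pi_{q-1}\Ham(Y_\varepsilon\times Z)$. Any relation in $\pi_q\m S(Z)$ is carried by a compact family. Hence it holds among the clutching classes once $\varepsilon$ is small enough.

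A \emph{formal germ} is a germ $j\in\m E(Z)$ together with a path of non-degenerate $2$--forms from $j^*\omega$ to $\omega$. Formal germs form a space $\m F(Z)$, which contains $\m S(Z)$ by means of constant paths.

\begin{theo}[Gromov]\label{theo:h}
The inclusion $\m S(Z)\to\m F(Z)$ is a weak homotopy equivalence.
\end{theo}

A path $j_t$ in $\m I(Z)$ from an embedding $j_0$ to the inclusion gives the formal germ $(j_0,j_t^*\omega)$. This maps the homotopy fibre of $\m E(Z)\subset\m I(Z)$ to $\m F(Z)$, and so defines a morphism
\begin{align}\label{eq:lift}
\Pi(Z)\longrightarrow\pi_q\m F(Z)\cong\pi_q\m S(Z).
\end{align}
We define $\gamma^g_Z$ as the clutching class associated to a representative of the image of $e^g_Z$. Its image in $\pi_{q-1}\Diff(M)$ is the clutching class of $P_{e^g_Z}$, which does not depend on $\varepsilon$.

\subsection{Proof of Corollary \ref{coro:loops}}\label{subsec:coro}

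When $Y$ and $Z$ are tori, every spherical class of $Y_\varepsilon\times Z$ is killed by the blow-down map. It is thus a combination of the two exceptional lines, each of area $\varepsilon$ and Chern number $c-1$. So $Y_\varepsilon\times Z$ is monotone.

Let $Y=T^2\times T^2$ and $Z=T^2$. Let $\psi$ be the product of an area-preserving Dehn twist of the first factor of $Y$ with the identity of the second, supported away from $\overline B_1\cup\overline B_2$. Choose $g$ so that $g_l=\psi_*^lg$ equals $g+lh$, with $g$ and $h$ linearly independent.

The map $\psi$ lifts to a symplectomorphism of $Y_\varepsilon$, and it acts by composition on all the spaces above. We may therefore take $\beta_{g_l}=\psi^l\beta_g$, and then $\gamma_Z^{g_l}$ is the conjugate of $\gamma_Z^g$ by $\psi^l$. Hence these classes are defined, and satisfy Theorem \ref{theo:main}(1), on ranges of $\varepsilon$ which do not depend on $l$. Let $\Lambda$ be their span. By Theorem \ref{theo:main}(2), it is free of infinite rank.

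Theorem \ref{theo:main}(1) gives (2). This implies (1), because $M\times M=(M\times T^2)\times Y_\varepsilon$. For (3), note that the product formula holds in $\pi_1\Diff(M\times N)$ whatever $\varepsilon$ is. The classes $\gamma_{Z\times N}^{g_l}$ are independent in that group by Theorem \ref{theo:main}(2). Finally, (4) follows from (1) and \cite[Corollary 1.3]{Le}. \qed

\section{Proof of the theorem}\label{sec:proof}

\subsection{The product formula}

\begin{lemm}\label{lemm:euler}
Let $Z$ be connected of dimension $d\geq1$. Let $R\subset Z$ be a compact domain with smooth boundary, and let $D\subset Z$ be a ball. For every $\beta\in\Pi(\bb R)$,
$$\beta[\del R]=\chi(R)\,\beta[\del D].$$
\end{lemm}

\begin{proof}
Write $R$ as a regular sublevel set of a Morse function $f$, defined near $R$, with distinct critical values. The class $\beta[f^{-1}(a)]$ vanishes for $a<\min f$ and is locally constant on regular values. We show that its jump at a critical point depends only on the index $k$.

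After translating and rescaling $f$, we may assume that $0$ is the only critical value in $[-1,1]$, and that $f=-|u|^2+|u'|^2$ in a chart containing the closed ball of radius $3$. Use a metric which is Euclidean on this ball, and parametrize gradient lines by $f$. In the ball, the function $|u||u'|$ is constant along gradient lines.

Represent $\beta$ by a family coming from $(0,1)$, and $-\beta$ by a family coming from $(-1,0)$. Their superposition $\eta^0$ represents zero in $\Pi((-1,1))$. Choose a homotopy $\eta^r$, $r\in[0,1]$, from $\eta^0$ to the constant standard family.

Let $r\co f^{-1}(0)\to[0,1]$ be smooth and vanish near the critical point. We define a family of immersions of $Z$ as follows.
\begin{itemize}
\item[$-$] Along the gradient line through a regular point $z\in f^{-1}(0)$, apply $\eta^{r(z)}$.
\item[$-$] Along a line which starts or ends at the critical point, apply the corresponding half of $\eta^0$.
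\item[$-$] Elsewhere, use the standard immersion.
\end{itemize}
This family is smooth, since $\eta^0$ is standard near $0$ and $r$ vanishes near the critical point. The $Z$--component of each map preserves every gradient line. So the maps are immersions, and they are embeddings for $w\in\bb S$.

The class of the family does not depend on $r$, since the possible functions form a convex set. For $r=0$ it is the jump
$$\beta[f^{-1}(\tfrac12)]-\beta[f^{-1}(-\tfrac12)].$$
Now take for $r$ a fixed function of $|u||u'|$ which equals $1$ for $|u||u'|\geq2$, and extend it by $1$ outside the chart. The family is then supported in $\{|f|\leq1,\ |u||u'|\leq2\}$, which lies inside the ball of radius $3$. There it is given by a model which depends only on $d$, $k$ and the fixed choices, and which is invariant under $O(k)\times O(d-k)$. Two embeddings of a ball in $Z$ are isotopic up to a reflection. Hence the jump is a class $b_k\in\Pi(Z)$ depending only on $k$.

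Thus $\beta[\del R]=\sum_kn_kb_k$, where $n_k$ is the number of critical points of index $k$. Apply this to $D$. A function with a single minimum gives $b_0=\beta[\del D]$. Adding a cancelling pair of critical points gives $b_k+b_{k+1}=0$ for $0\leq k<d$. The lemma follows.
\end{proof}

Taking $R=D\times N\subset Z\times N$, we get
$$e^g_Z\times\id_N=\beta_g[\del(D\times N)]=\chi(N)\,e^g_{Z\times N}.$$
The morphism (\ref{eq:lift}) commutes with multiplication by $N$, because both maps which define it do. Blowing up along $j_s\times\id_N$ produces the Hamiltonian bundle $P\times N$. This proves part (1) of Theorem \ref{theo:main}.

\subsection{Linear independence}\label{subsec:indep}

From now until the end of \S\ref{sec:detection}, $Z=T^2\times Z'$ with $T^2=\bb R^2/\bb Z^2$. Let $v,v'\in H_1(X;\bb Z)$ be the classes of the two coordinate circles. We write $z+t$ for translation along the first one.

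For $e\in\Pi(Z)$, consider the equation
\begin{align}\label{eq:double}
e_w(z)=e_w(z+t),\qquad(z,t,w)\in Z\times(0,1)\times\bb D.
\end{align}
The number of variables is $\dim X$. There are no solutions with $w\in\bb S$. There are none with $t$ near $0$ or $1$, since the $e_w$ are immersions. So a generic representative has finitely many solutions, each with a sign. Each solution also has a label $h\in H_1(X;\bb Z)$, the class of the loop $e_w(z+[0,t])$. By the usual cobordism argument, the sum of the terms $\pm[h]$ defines a morphism of abelian groups
$$\mu\co\Pi(Z)\longrightarrow\bb Z[H_1(X;\bb Z)].$$

\begin{lemm}\label{lemm:mu}
For suitable signs, $\mu(e^g_Z)=\pm[g]\pm[-g]\pm[v+g]\pm[v-g]$.
\end{lemm}

\begin{proof}
Take for $D$ a small round ball in a product chart, in which $z+t$ is translation along the first unit vector $\mathbf u_1$. Use a radial tubular neighbourhood, identifying $\bb R$ with an interval of small radii. If $\beta_w=(y_w,\varrho_w)$, then $e_w(r\mathbf u)=(y_w(r),\varrho_w(r)\mathbf u)$ for unit vectors $\mathbf u$.

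The double points occur at $w=0$, between $r_0\mathbf u$ and $r_1\mathbf u$. They solve (\ref{eq:double}) only for $\mathbf u=\pm\mathbf u_1$. For $t=r_1-r_0$ we get $z=r_0\mathbf u_1$ and $z=-r_1\mathbf u_1$, with labels $g$ and $-g$. For $t=1-(r_1-r_0)$ we get $z=r_1\mathbf u_1$ and $z=-r_0\mathbf u_1$, with labels $v-g$ and $v+g$.

These four solutions are transverse. Along the axis, this is the transversality of $\beta_g$. Moving $z$ by a vector $z^\perp$ orthogonal to the axis changes the difference of the two images, to first order, by $\pm\varrho_0(r_0)(1/r_0-1/r_1)z^\perp$.
\end{proof}

A \emph{character} is a morphism $\rho\co H_1(X;\bb Z)\to\bb R_{>0}$, extended linearly to the group ring. It is \emph{admissible} if $\rho(v)\neq1$ and $\rho(v')\neq1$. In that case we put
$$I_\rho(e)=\frac{\rho(\mu(e))}{\rho(v)-1}.$$

\begin{claim}\label{claim:detect}
Let $\rho$ and $\rho'$ be admissible characters whose product is trivial on $H_1(Z;\bb Z)$. If $P_e$ is trivial as a topological bundle, then $I_\rho(e)=I_{\rho'}(e)$.
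\end{claim}

The proof occupies the next section. Granting it, suppose that $P_e$ is topologically trivial for $e=\sum_in_ie_Z^{g_i}$. Let $\rho'$ be trivial on $H_1(Y\times Z';\bb Z)$, with $\rho'(v)=\rho'(v')=1/2$. Put $\rho=\sigma/\rho'$, where $\sigma$ is any character of $H_1(Y;\bb Z)$. By Lemma \ref{lemm:mu},
\begin{align}\label{eq:value}
I_\rho(e)=\sum_in_i\big((\pm1\pm2)\,\sigma(g_i)+(\pm1\pm2)\,\sigma(g_i)^{-1}\big).
\end{align}
By the claim, this does not depend on $\sigma$. But $1$ and the $\sigma(g_i)^{\pm1}$ are distinct exponential functions of $\log\sigma\in H^1(Y;\bb R)$, so they are linearly independent. Hence every $n_i$ vanishes. This proves part (2) of Theorem \ref{theo:main}. \qed

\section{Non-triviality of the blown-up bundles}\label{sec:detection}

Fix $e\in\Pi(Z)$, and admissible characters $\rho,\rho'$ such that $\sigma=\rho\rho'$ is trivial on $H_1(Z;\bb Z)$. Put $P=P_e$ and $m=\dim M$. We write $P^{[2]}=P\times_{\bb S}P$. The letter $\Delta$ denotes any diagonal, as well as the diagonal map. Let
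$$C=P^{[2]}\setminus\Delta,$$
an oriented manifold of dimension $2m+q$.

\subsection{A cup product on the space of pairs}

Let $L_\rho$ be the flat real line bundle on $X$ with holonomy $\rho^{-1}$. We use the same symbol for its pull-backs. On any space of pairs, put $\m L_\rho=L_\rho^*\boxtimes L_\rho$. Near the diagonal, $\m L_\rho$ has a canonical flat section $\mathbf 1$, by which we identify $\m L_\rho$--valued forms with real ones. If the second point of a pair runs through a loop of class $h$, parallel transport takes $\mathbf 1$ to $\rho(h)^{-1}\mathbf 1$.

A flat line bundle on the total space of a principal circle bundle is \emph{acyclic}, meaning that all its cohomology vanishes, if its holonomy along the fibres is non-trivial. So $\m L_\rho$ is acyclic on $(Y'\times Z)^2$ for every open subset $Y'$ of $Y$ or $\widetilde Y$, and on every bundle with such fibres. In particular it is acyclic on $P^{[2]}$. Hence there is a unique class
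$$u_\rho\in H^{m-1}(C;\m L_\rho)$$
whose coboundary in $H^m(P^{[2]},C;\m L_\rho)$ is the Thom class of $\Delta$. Claim \ref{claim:detect} follows at once from the next two lemmas.

\begin{lemm}\label{lemm:vanish}
The product $u_\rho u_{\rho'}$ vanishes on the fibre of $C$ over $*$. If $P$ is topologically trivial, it vanishes on $C$.
\end{lemm}

\begin{proof}
A trivialization extends the translation action of $T^2$ on $M$ to a fibrewise action on $P$. Let $\Sigma,\Sigma'\subset P^{[2]}$ be the sets of pairs which lie on a common orbit of the first, respectively second, coordinate circle. They are closed and $\Sigma\cap\Sigma'=\Delta$, so their complements cover $C$.

The first circle acts freely on $P^{[2]}\setminus\Sigma$ by moving the second point. Thus $\m L_\rho$ is acyclic there, and $u_\rho$ restricts to zero. Likewise $u_{\rho'}$ restricts to zero on $P^{[2]}\setminus\Sigma'$. So the product vanishes. The same argument applies to the fibre over $*$, with no assumption on $P$.
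\end{proof}

\begin{lemm}\label{lemm:compute}
There is a class $\kappa\in H^{2c}_{\mathrm{cpt}}(C;\m L_\sigma^*)=H^{2c}(P^{[2]},\Delta;\m L_\sigma^*)$ such that
$$\int_Cu_\rho\,u_{\rho'}\,\kappa=\pm\big(I_\rho(e)-I_{\rho'}(e)\big).$$
Its restriction to the fibre over $*$ is pulled back from $H^{2c}(\widetilde Y^2,\Delta;\m L_\sigma^*)$.
\end{lemm}

\subsection{Forms representing $u_\rho$}

A form is called \emph{thin} if it is supported close to the diagonal. All thin forms below can be made as thin as we wish by starting from thin enough Thom forms, and we do so without further mention.

Write $X=X'\times T^2$, and let $\mathrm{df}\co T^2\times T^2\to T^2$ be the difference map. Let $\delta'$ be a thin Thom form of the diagonal of $X'$. Let $\delta^T$ be a bump $2$--form of integral one near $0\in T^2$. By acyclicity, $\delta^T=d\alpha_\rho$ for an $L_\rho$--valued $1$--form $\alpha_\rho$ on $T^2$. On $X^2$ put
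$$\delta^X=\delta'\wedge\mathrm{df}^*\delta^T,\qquad G^X_\rho=\delta'\wedge\mathrm{df}^*\alpha_\rho.$$
The form $G_\rho^X$ has values in $\m L_\rho$, and
\begin{align}\label{eq:G}
dG^X_\rho=\delta^X,\qquad\Delta^*G^X_\rho=0.
\end{align}

Represent $e$ by a family $j_w$ in $\m I(Z)$. Choose four nested sets $U(1)\Subset\dots\Subset U(4)$ of the form $V\times Z$, as in \S\ref{subsec:blowup}. We take them so small that the $j_w$ are immersions near the closure of $U(4)$, and embeddings there for $w\in\bb S$. Define $\delta^M$ and $G_\rho^M$ on $M^2$ in the same way as on $X^2$, arranging that they agree with $\delta^X$ and $G^X_\rho$ on pairs of points outside $U(1)$.

Let $J(p,p',w)=(j_w(p),j_w(p'))$. Since $\bb D$ is contractible and $j_*$ is the inclusion, $J^*\m L_\rho$ is identified with $\m L_\rho$. The $j_w$ are uniformly locally injective, so
$$J^*\delta^X=\delta_0+\delta_{1,\rho}.$$
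Here $\delta_0$ is a thin Thom form of the diagonal, independent of $\rho$. The form $\delta_{1,\rho}$ is supported away from the diagonal and away from $w\in\bb S$.

By uniqueness of the Thom class, $\delta^X=\delta_0+d\lambda$ on $U(3)^2\times\bb D$ for a thin real form $\lambda$. On that set put
$$R_\rho=J^*G^X_\rho+\lambda-G_\rho^X.$$
By (\ref{eq:G}),
\begin{align}\label{eq:R}
dR_\rho=\delta_{1,\rho},\qquad\Delta^*R_\rho=\Delta^*\lambda.
\end{align}
On $U(3)^2\times\bb S$ the form $R_\rho$ is closed. By acyclicity it equals $dE_\rho$ there, for some $E_\rho$.

We now regard $U(4)\times\bb S$ as a subset of $X\times\bb S$ by means of $j$, and similarly for pairs. Let $\varphi$ be a compactly supported function on $U(3)^2$ which equals $1$ on $U(2)^2$. On $X^2\times\bb S$ put
$$\delta=\delta^X+d(\varphi\lambda),\qquad G_\rho=G_\rho^X+\varphi\lambda-d(\varphi E_\rho).$$
Then $\delta$ is a thin Thom form and $dG_\rho=\delta$. On $U(2)^2\times\bb S$, in the coordinates given by $j$, the form $G_\rho$ equals $J^*G^X_\rho+\lambda-R_\rho=G^X_\rho$.

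Let $P^\circ\subset P$ be the complement of the closure of $\widetilde U(1)\times\bb S$. It is also an open subset of $X\times\bb S$. Consider the open neighbourhood
$$O=\big(\widetilde U(2)^2\times\bb S\big)\cup(P^\circ)^{[2]}$$
of $\Delta$ in $P^{[2]}$. The forms $\delta^M,G^M_\rho$ on the first piece and $\delta,G_\rho$ on the second agree on the overlap. They glue to forms $\widetilde\delta,\widetilde G_\rho$ on $O$, with $d\widetilde G_\rho=\widetilde\delta$.

The bundle $\m L_\rho$ is acyclic on both pieces and on their intersection, hence on $O$. So a class of degree $m-1$ on $O\setminus\Delta$ is determined by its coboundary. It follows that $\widetilde G_\rho$ represents $u_\rho$ on the complement in $O$ of a tube containing the support of $\widetilde\delta$.

We make the same construction for $\rho'$, with the same $\widetilde\delta$, $\lambda$ and $\varphi$. On $X\times\bb S$ put
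$$\phi=\Delta^*(\varphi E_\rho-\varphi E_{\rho'}).$$
By (\ref{eq:R}), $\phi$ is closed on $U(2)\times\bb S$. By (\ref{eq:G}),
\begin{align}\label{eq:tadpole}
\Delta^*(\widetilde G_{\rho'}-\widetilde G_\rho)=
\begin{cases}0&\text{on }\widetilde U(2)\times\bb S,\\ d\phi&\text{on }P^\circ.\end{cases}
\end{align}

\begin{lemm}\label{lemm:stokes}
Let $Z_i=y_i\times Z\times\bb S\subset U(1)\times\bb S$. Then
$$\int_{Z_1}\phi-\int_{Z_2}\phi=\pm\big(I_\rho(e)-I_{\rho'}(e)\big).$$
\end{lemm}

\begin{proof}
Define $A_i\co Z\times[0,1]\times\bb D\to U(1)^2\times\bb D$ by
$$A_i(z,t,w)=\big((y_i,z),(y_i,z+t),w\big).$$
Trivialize $A_i^*\m L_\rho$ by the flat section $s$ which equals $\mathbf 1$ at $t=0$. At $t=1$ we have $\mathbf 1=\rho(v)s$. Stokes' formula and (\ref{eq:R}) give
\begin{align*}
\int_{Z\times[0,1]\times\bb S}A_i^*R_\rho&=\pm(\rho(v)-1)\int_{Z_i}\Delta^*E_\rho,\\
\int_{Z\times[0,1]\times\bb D}A_i^*\delta_{1,\rho}&=\pm\int_{Z\times[0,1]\times\bb S}A_i^*R_\rho\pm(\rho(v)-1)\int_{y_i\times Z\times\bb D}\Delta^*\lambda,
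\end{align*}
with signs independent of $\rho$.

For $i=2$ the left side of the second line vanishes, because $j_w$ is the inclusion on that component. For $i=1$ it counts the solutions of (\ref{eq:double}). At a solution with label $h$ we have $\mathbf 1=\rho(h)s$, so the count is $\pm\rho(\mu(e))$. Therefore
$$\int_{Z_1}\Delta^*E_\rho-\int_{Z_2}\Delta^*E_\rho=\pm I_\rho(e)+\text{a constant independent of }\rho.$$
Subtracting the same identity for $\rho'$ proves the lemma.
\end{proof}

\subsection{The class $\kappa$ (proof of Lemma \ref{lemm:compute})}

This is the step which uses the exceptional divisors. Let $\xi_1,\xi_2$ be closed $2$--forms on $\widetilde Y$ which are Poincar\'e dual to them. We take their supports so small that they pull back to compactly supported forms on the two components of $\widetilde U(1)\times\bb S$. We have $\int_{\widetilde Y}\xi_i^c=(-1)^{c-1}$.

Since $\sigma$ is trivial on $H_1(Z;\bb Z)$, the bundle $L_\sigma$ is trivial on each of these components. Using flat trivializations and their duals, regard
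$$x=\xi_1+\xi_2,\qquad x'=(-1)^{c-1}(\xi_1^{c-1}-\xi_2^{c-1})$$
as closed forms on $P$, with values in $L_\sigma$ and $L_\sigma^*$ respectively.

We first show that the real form $x\wedge x'$ is exact. Let $\nu_i$ be a top degree form on $Y$ of integral one, supported very near $y_i$. Regard it as a form on $U(1)\times\bb S\subset X\times\bb S$, extended by zero. It is Poincar\'e dual to $Z_i$. The submanifolds $Z_1$ and $Z_2$ are homotopic in $X\times\bb S$, because $j$ extends over $\bb D$. Hence $\nu_1-\nu_2=d\theta_0$. After adding a closed form pulled back from $X$, we may assume that the restriction of $\theta_0$ to $X\times*$ is pulled back from $Y$.

The form $x\wedge x'-\nu_1+\nu_2$ has integral zero on each blown-up ball. So it has a primitive $\vartheta$, pulled back from these balls and supported in $\widetilde U(1)\times\bb S$. On $P$, the form $\theta=\theta_0+\vartheta$ satisfies
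$$d\theta=x\wedge x'.$$
We define $\kappa$ as the relative class of the pair $(x\boxtimes x',\theta)$. On the fibre over $*$ all these forms come from $\widetilde Y$, which gives the last assertion of the lemma.

To compute with $\kappa$, choose a fibrewise metric on $P$ which does not depend on the point of $\bb S$ over $\widetilde U(2)$. Let $\m N\subset O$ be a small geodesic tube around $\Delta$. Let $p_1\co\m N\to P$ be the first projection, and let $\mathsf h$ be the radial homotopy operator. For every form $\zeta$ on $\m N$,
\begin{align}\label{eq:homotopy}
\zeta=p_1^*\Delta^*\zeta+d\mathsf h\zeta+\mathsf hd\zeta.
\end{align}
Thus $\Theta=p_1^*\theta+\mathsf h(x\boxtimes x')$ satisfies $d\Theta=x\boxtimes x'$ and $\Delta^*\Theta=\theta$. Let $\varphi'$ be compactly supported in $\m N$, and equal to $1$ near a closed tube containing the support of $\widetilde\delta$. Then $\kappa$ is represented by $x\boxtimes x'-d(\varphi'\Theta)$. This form has compact support in $O$ and vanishes near that tube. Hence
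$$\int_Cu_\rho u_{\rho'}\kappa=\int_O\widetilde G_\rho\wedge\widetilde G_{\rho'}\wedge\big(x\boxtimes x'-d(\varphi'\Theta)\big).$$

Call a form \emph{constant} if it is supported in $\widetilde U(2)^2\times\bb S$ and is pulled back from $\widetilde U(2)^2$ there. A constant form of top degree is zero. The form $x\boxtimes x'$ is constant, and so are its products with $\widetilde G_\rho$ and $\widetilde G_{\rho'}$. So the first term above contributes nothing. Integrating the second by parts gives
$$\int_Cu_\rho u_{\rho'}\kappa=\int_{\m N}\widetilde\delta\wedge\zeta,\qquad\text{where }\zeta=(\widetilde G_{\rho'}-\widetilde G_\rho)\wedge\Theta.$$

The difference $\widetilde G_{\rho'}-\widetilde G_\rho$ is closed on $\m N$. So $d\zeta=-(\widetilde G_{\rho'}-\widetilde G_\rho)\wedge(x\boxtimes x')$ is constant, and supported over $\widetilde U(1)$. By the choice of metric, $\widetilde\delta\wedge\mathsf hd\zeta$ is constant too, hence zero. Now use, in turn, (\ref{eq:homotopy}), (\ref{eq:tadpole}) and Stokes' formula:
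$$\int_{\m N}\widetilde\delta\wedge\zeta=\int_P\Delta^*\zeta=\int_{X\times\bb S}d\phi\wedge\theta_0=-\int_{X\times\bb S}\phi\wedge(\nu_1-\nu_2).$$
Since $\phi$ is closed on $U(2)\times\bb S$, the last expression equals $\int_{Z_2}\phi-\int_{Z_1}\phi$. Lemma \ref{lemm:stokes} now proves Lemma \ref{lemm:compute}, and with it Claim \ref{claim:detect}. \qed

\subsection{Proof of Corollary \ref{coro:higher}}

Let $Y=T^{2c}$, $Z=T^2$ and $g\neq0$. Put $e=e^g_Z$ and $\gamma=\gamma^g_Z$. The manifold $M=Y_\varepsilon\times Z$ is monotone by \S\ref{subsec:coro}. The theorem settles the odd degree $k=2c-3$.

For the even degree $k=2c-2$, let $\tau$ be the loop of translations of $M$ along $v$. Consider the Samelson product $\langle\tau,\gamma\rangle$, which is defined by commutators. It lies in $\pi_q\Ham(M)$, because $\Ham$ is normal in $\Symp$. It dies in $M\times T^2$, because $\gamma$ does.

Suppose that $\langle\ell\tau,\gamma\rangle=\ell\langle\tau,\gamma\rangle=0$ for some $\ell\neq0$. Let $\ell\tau$ act on $P$ over the hemisphere containing $*$. A null-homotopy of the commutator extends this action over the other hemisphere, giving a loop of bundle automorphisms of $P$. This loop acts diagonally on $(P^{[2]},\Delta)$, and the bundles $\m L_\rho$, $\m L_{\rho'}$ have trivial holonomy along its orbits. Pulling back and integrating over the circle defines a derivation $\del$ of degree $-1$ on the cohomology groups used above.

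We have $\del u_\rho=0$, because $H^{m-2}(C;\m L_\rho)=0$ by acyclicity and the Thom isomorphism. Likewise $\del u_{\rho'}=0$. The class $\del\kappa$ vanishes on the fibre over $*$, by the last assertion of Lemma \ref{lemm:compute}. So does $u_\rho u_{\rho'}$, by Lemma \ref{lemm:vanish}. Since $\bb S$ is a union of two discs, it follows that $u_\rho u_{\rho'}\,\del\kappa=0$.

Let $a\in H^1(C;\bb R)$ be pulled back from the first coordinate circle through the first point of the pair, so that $\del a=\ell$. The class $a\,u_\rho u_{\rho'}\kappa$ vanishes for degree reasons. Applying $\del$ to it gives $\ell\,u_\rho u_{\rho'}\kappa=0$. By Lemma \ref{lemm:compute}, $I_\rho(e)=I_{\rho'}(e)$ for all allowed pairs of characters. This contradicts (\ref{eq:value}). \qed

\section{Flexibility of symplectic germs}\label{sec:h}

Theorem \ref{theo:h} is the parametric $h$--principle for symplectic embeddings of codimension at least four, with a normal framing added. See \cite[\S3.4.2]{Gr} and \cite[\S12.1]{EM}, and \cite[\S4.1]{SY} for its statement as a weak equivalence. Since written accounts of the parametric version are brief (compare \cite{AG}), we include the argument for trivial normal bundles. It is Gromov's, as presented in \cite{EM}. It rests on two standard results, used with parameters and relative to a closed set of parameters.
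\begin{itemize}
\item[(A)] Let $Q$ be an embedded manifold and let $Z\subset Q$ be a compact submanifold of positive codimension. Any homotopy of the tangent planes of $Q$ can be followed, up to an arbitrarily small angle, by an isotopy of a neighbourhood in $Q$ of a $C^0$--small isotopic perturbation of $Z$. This is a consequence of holonomic approximation \cite[\S3.1, \S4.4]{EM}.
\item[(B)] On an open manifold, the inclusion of the space of symplectic forms in a given cohomology class into the space of non-degenerate $2$--forms is a weak homotopy equivalence \cite[\S10.2]{EM}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{theo:h}]
Consider a compact family of formal germs, which lies in $\m S(Z)$ for parameters near a closed set $K_0$. We must deform it into $\m S(Z)$ relative to $K_0$. We omit the parameter from the notation.

Let $Q\subset B_1\times Z$ be the product of a complex hyperplane of $B_1$ with $Z$, and let $\omega_Q$ be its form. We treat $Q$ as a germ along $y_1\times Z$, which has codimension $2c-2>0$ in $Q$.

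Up to a contractible choice, a formal structure on $j$ is a homotopy of bundle isomorphisms from $dj$ to a symplectic one. Restricting to $Q$ gives an embedding $f$, together with a homotopy of monomorphisms $F_t$ such that $F_0=df$ and $F_1^*\omega=\omega_Q$. Up to homotopy, what this restriction forgets is a symplectic trivialization of the normal bundle. By the symplectic neighbourhood theorem, the same is true for genuine symplectic germs. It therefore suffices to deform $(f,F_t)$ to an embedding with $f^*\omega=\omega_Q$ and $F_t=df$.

Apply (A) to the planes $F_t(TQ)$. After the resulting deformation, $f^*\omega$ is symplectic and every $F_t$ has symplectic image. Such a homotopy is determined, up to a contractible choice, by the path of non-degenerate forms $F_t^*\omega$ from $f^*\omega$ to $\omega_Q$. These two forms are cohomologous. By (B), we may assume that the path consists of symplectic forms $f^*\omega+d\lambda_t$, where $\lambda_t$ vanishes for $t=0$ and near $K_0$.

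Subdivide $[0,1]$ finely. Write each increment of $\lambda_t$ as a sum of terms $a\,db$, where the $b$ are the coordinates of a fixed embedding of $Q$ in Euclidean space and the $a$ are $C^1$--small. After multiplying $b$ by a cut-off function of the parameter, we may assume that $a=b=0$ near $K_0$. Adding these terms one at a time gives a polygonal path of symplectic forms. It is uniformly close to the original path, hence homotopic to it with fixed ends.

It remains to follow each edge of this polygon by an isotopy of $f$. The normal bundle of $f$ is trivial and has rank two. So $f(Q)$ has a neighbourhood
$$(D^2_\eta\times Q,\ dx\wedge dy+f^*\omega),$$
where the radius $\eta$ is uniform in the parameter. There is a map $\varpi$ from any large disc into $D^2_\eta$ which preserves the area form and fixes the origin. To obtain it, compose the map $(I,\alpha)\mapsto(I/n,n\alpha)$, written in action-angle coordinates with $n$ large, with suitable translations.

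For $s\in[0,1]$, the graph of $s\,\varpi(a,b)\co Q\to D_\eta^2$ is an embedding. It induces the form $f^*\omega+s^2\,da\wedge db$, and it equals $f$ near $K_0$. This is the required isotopy. After the last edge, $f^*\omega=\omega_Q$ and the remaining path is constant.
\end{proof}

\end{document}
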